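\documentclass[12pt]{amsart}
\usepackage{amssymb,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\setlist[enumerate]{label=(\alph*)}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\bC}{\mathbf{C}} \newcommand{\bN}{\mathbf{N}}
\newcommand{\bV}{\mathbf{V}} \newcommand{\bU}{\mathbf{U}}
\newcommand{\bS}{\mathbf{S}} \newcommand{\bk}{\mathbf{k}}
\newcommand{\GL}{\mathbf{GL}} \newcommand{\rH}{\mathrm{H}}
\newcommand{\cC}{\mathcal{C}} \newcommand{\cT}{\mathcal{T}}
\newcommand{\cO}{\mathcal{O}} \newcommand{\cS}{\mathcal{S}}
\newcommand{\fg}{\mathfrak{g}} \newcommand{\fq}{\mathfrak{q}}
\newcommand{\fp}{\mathfrak{p}} \newcommand{\fm}{\mathfrak{m}}
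\newcommand{\fn}{\mathfrak{n}} \newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}} \newcommand{\gl}{\mathfrak{gl}}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Sym}{Sym} \DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Rep}{Rep} \DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End} \DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec} \DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\ann}{ann} \DeclareMathOperator{\supp}{supp}

\title[Generic representation theory of twisted algebras]{On the generic representation theory of\\ twisted commutative and isomeric algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The module theory of a twisted commutative or isomeric algebra is assembled from generic categories, one for each equivariant prime. We study these categories for every finitely generated algebra over $\bC$, in any degree and at any prime. To each prime we attach a finite dimensional algebraic supergroup, and we show that the simple generic modules are indexed by a partition together with an irreducible representation of this supergroup. Without assuming noetherianity, which we do not prove, we deduce that associated primes exist, that Gabriel dimension is defined, and that the indecomposable injectives have a Matlis-type classification. We also show that the finiteness theorem for local cohomology, known in degree one, is false for both ordinary and isomeric matrices.
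\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}

A twisted commutative algebra (tca) is a commutative algebra in the category of polynomial representations of $\GL_\infty$. Replacing $\GL_\infty$ by the isomeric (or queer) superalgebra $\fq$ gives the isomeric algebras of Nagpal, Sam, and Snowden \cite{NSS3}. The main problem of the subject is to carry commutative algebra over to these objects, and above all to decide whether the finitely generated ones are noetherian. This holds in degree one \cite{Sn0} and for several algebras of degree two \cite{NSS1,NSS2,NSS3}. In general, Draisma \cite{Dr} proved a topological version, while the algebraic version fails in characteristic two \cite{Gan}.

The proofs in degree two turn on the {\bf generic category}, the quotient of the module category by the torsion modules. For the algebra of isomeric matrices, for instance, it is the category of tensor representations of $\fq$. Snowden \cite{Sn2} described the generic category of a polynomial tca $\Sym(P)$ of any degree. Its simple objects are indexed by partitions.

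To understand all modules over an algebra $A$, one needs the generic category of $A/\fp$ for every equivariant prime $\fp$. There are two new difficulties. The variety defined by $\fp$ is usually not equivariantly rational. Moreover, $A/\fp$ can contain nilpotents, so that it has no fraction field. Both cases are raised as further work in \cite{Sn2}. In this paper we treat both, for tca's and isomeric algebras at once.

\subsection{Statement of results}

Let $\fg$ be a finite product of copies of $\gl(\infty|\infty)$ and $\fq$. An {\bf algebra} is a supercommutative $\bC$-algebra with an action of $\fg$ that makes it a polynomial representation. This covers tca's, their skew-commutative and multivariate versions, and isomeric algebras. Ideals, modules, and finite generation are meant equivariantly. An algebra $R \ne 0$ is a {\bf domain} if the product of two non-zero ideals is non-zero, and an ideal $\fp \subset A$ is {\bf prime} if $A/\fp$ is a domain. The simple polynomial representations $T_\lambda$ are indexed, up to parity shift, by tuples $\lambda$ of partitions, with a strict partition for each factor $\fq$.

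Let $R$ be a finitely generated domain and let $\cC$ be its generic category. Most objects of $\cC$ have infinite rank. Let $\cT \subset \cC$ be the subcategory of those of finite rank. Our first theorem says that $\cT$ is controlled by a finite dimensional supergroup, and that it determines the simple objects of $\cC$.

\begin{theorem} \label{main1}
Let $R$ be any finitely generated domain.
\begin{enumerate}
\item Every finitely generated object of $\cC$ has finite length.
\item The category $\cT$ is super-Tannakian over a finitely generated field $\bk/\bC$. There is a finitely generated extension $\ell/\bk$, and an affine supergroup $G$ of finite type over $\ell$, such that $\cT_\ell \cong \Rep(G)$.
\item Let $\rho$ be a simple object of $\cT$. Up to parity shift, the socle of $T_\lambda \otimes \rho$ is a sum of copies of one simple object $L_{\lambda,\rho}$.
\item Up to parity shift, $(\lambda,\rho) \mapsto L_{\lambda,\rho}$ is a bijection onto the simple objects of $\cC$.
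\end{enumerate}
\end{theorem}

Here $\cT_\ell$ denotes extension of scalars. We in fact filter $\cC$ by degree and identify each layer (Theorem~\ref{thm:layers}). For $R=\Sym(P)$, with $P$ in positive degrees, $G$ is trivial, and we recover the known classifications. For the isomeric matrices of rank at most one, $G$ already has a non-trivial odd part (Remark~\ref{rmk:odd}).

Theorem~\ref{main1} has global consequences. Call an $A$-module {\bf critical} of {\bf type} $(\fp,L)$ if it is a finitely generated torsion-free $A/\fp$-module whose image in the generic category of $A/\fp$ is the simple object $L$.

\begin{theorem} \label{main2}
Let $A$ be any finitely generated algebra.
\begin{enumerate}
\item Every non-zero $A$-module has a critical submodule. In particular, it has an associated prime.
\item The Gabriel filtration exhausts $\Mod_A$, that is, $\Mod_A$ has Gabriel dimension.
\item Up to parity shift, the indecomposable injective $A$-modules correspond bijectively to triples $(\fp,\lambda,\rho)$, where $\fp$ is a prime and $(\lambda,\rho)$ is as in Theorem~\ref{main1} for $A/\fp$. Every injective is the envelope of a direct sum of indecomposable ones.
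\end{enumerate}
\end{theorem}

For algebras generated in degree one, the structure theory of Sam and Snowden \cite{SS1} rests on a finiteness theorem: the local cohomology of a finitely generated module is finitely generated and vanishes in large cohomological degree. Our last theorem shows that this fails in degree two, even for algebras known to be noetherian. We write $\fm$ for the ideal of elements of positive degree.

\begin{theorem} \label{main3}
We have the following:
\begin{enumerate}
\item Let $A$ be the algebra of isomeric matrices of \cite{NSS3}, and let $I_1$ be the determinantal ideal of rank $\le 1$ matrices. Then $\rH^j_\fm(A/I_1)$ is one dimensional for every $j \ge 2$.
\item Let $A=\Sym(V \otimes W)$ be the bivariate tca of ordinary matrices, and let $I$ be the ideal generated by $\bS_{(2,2)}V \otimes \bS_{(2,2)}W$. Then $\rH^j_\fm(A/I)$ is one dimensional for every odd $j \ge 3$.
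\end{enumerate}
In both cases, the remaining local cohomology groups vanish.
\end{theorem}

The proof of Theorem~\ref{main1} has three steps. First, the action of $\fg$ gives enough derivations to lift generic freeness across the nilradical. Second, a single shift trivializes all objects of finite rank at once, and this forces $G$ to be of finite type. Third, a derivative functor reduces objects of infinite rank to objects of finite rank.

\subsection{Relation to previous work}

We use two results of \cite{Sn2}, recalled in Theorem~\ref{thm:snowden}, and Draisma's theorem. The lemmas on nilpotents in \S\ref{s:alg} are due to Snowden \cite{Sn1} for $\gl$; see \cite{LS} for isomeric algebras. We repeat his arguments in the generality that we need. When $R$ has no nilpotents, Proposition~\ref{prop:shift} is the shift theorem of \cite{BDES}. Our proof of it uses derivations in the manner of \cite{ESS}. The functors in \S\ref{s:simple} extend the derivative of $\mathbf{FI}$-modules \cite{CE}, and \S\ref{ss:finite-type} adapts a standard device from Picard--Vessiot theory. Theorem~\ref{main3} is akin to the presence of higher cohomology for the structure sheaf of a super Grassmannian \cite{SS2}.

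\subsection{Future work}

We do not settle the noetherianity problem. Theorem~\ref{main2} gives several of the conclusions that noetherianity would give, and it is weaker than noetherianity. It shows that every module has a transfinite filtration by critical modules. What is missing is a finite such filtration for finitely generated modules. It would also be interesting to compute the extensions between the $L_{\lambda,\rho}$.

\subsection{Outline}

We set up fraction rings in \S\ref{s:alg} and prove generic freeness in \S\ref{s:free}. The supergroup is constructed in \S\ref{s:group}, and the simple objects in \S\ref{s:simple}. Theorem~\ref{main2} is proved in \S\ref{s:gabriel}, and Theorem~\ref{main3} in \S\ref{s:loc}.

\subsection{Notation}

The following symbols are used throughout:
\begin{description}[align=right,labelwidth=2.2cm,leftmargin=!]
\item[$\bN$, {$[n]$}] the sets $\{1,2,\ldots\}$ and $\{1,\ldots,n\}$
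\item[$\bV$] the sum of the standard representations of the factors of $\fg$
\item[$\fg_{>n}$] the copy of $\fg$ that acts on the indices $>n$
\item[$E_k$] the superalgebra $\End_\fg(\bV^{\otimes k})$
\item[$\Pi$] the parity shift
\item[$K$, $\kappa$] the fraction ring of a domain, and its residue field
\end{description}

\section{Algebras and their fraction rings} \label{s:alg}

\subsection{Polynomial representations}

The standard representation of each factor of $\fg$ has a basis $\{e_i,f_i\}_{i \in \bN}$, with $e_i$ even and $f_i$ odd. For $S \subset \bN$, let $\bV(S)$ be the span of the basis vectors with index in $S$, and let $\fg(S) \subset \fg$ be the corresponding subalgebra. A representation is {\bf polynomial} if it is a subquotient of a sum of tensor powers of $\bV$ and their parity shifts. Subobjects are $\mathbf{Z}/2$-graded, and morphisms are even unless we say otherwise. We use the following facts; see \cite[Chapter~3]{CW} and \cite[\S 2]{NSS3}.

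Polynomial representations form a semisimple category. The superalgebra $E_k$, which includes the odd endomorphisms, is finite dimensional and semisimple. The functor $N \mapsto N \otimes_{E_k} \bV^{\otimes k}$ is an equivalence from right $E_k$-modules to polynomial representations that are homogeneous of degree $k$. The {\bf degree} of a finite length representation is the largest degree that occurs in it.

A polynomial representation $M$ is the same as a polynomial functor $V \mapsto M(V)$. Its argument is a {\bf space}: a tuple of super vector spaces, one for each factor of $\fg$, with an isomeric structure for each factor $\fq$. We write $M(S)$ for the value on $\bV(S)$. It is the span of the weight vectors of $M$ whose weight is supported on $S$.

The ordinary group $\GL=\bigcup_n \GL_n(\bC)$ acts diagonally on the indices, and contains the finite permutations of $\bN$. Let $\GL_{>n}$ be its subgroup acting on the indices $>n$. A polynomial representation of $\fg$ restricts to one of $\GL$, and also to one of $\fg_{>n} \cong \fg$. Both restrictions preserve finite length and degree.

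\subsection{Nilpotents and annihilators}

\begin{lemma} \label{lem:nil}
Let $E$ be a finite length subrepresentation of an algebra $A$. If every element of $E$ is nilpotent, then $E^m=0$ for some $m$.
\end{lemma}

\begin{proof}
We use induction on the degree of $E$. The degree~0 part of $E$ is finite dimensional, hence nilpotent, so we may assume it vanishes. Write $E=E(\bN \setminus [1]) \oplus E'$, where $E'$ is spanned by the weight vectors involving the index~1. As a representation of $\fg_{>1}$, the space $E'$ has smaller degree than $E$, and so it is nilpotent. Thus the weight at the index~1 is bounded on the subalgebra generated by $E$.

Only finitely many $T_\lambda$ obey such a bound. Indeed, for a factor $\gl(\infty|\infty)$ it bounds the first row and first column of the partition, and for a factor $\fq$ it bounds the first row of a strict partition. The subalgebra therefore vanishes in large degree.
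\end{proof}

\begin{lemma} \label{lem:ann}
Let $M$ be an $A$-module. Suppose $xm=0$, with $x \in A$ even and $m \in M$. Then, for some $j$, the ideal generated by $x^j$ annihilates the submodule generated by $m$.
\end{lemma}

\begin{proof}
If $x^i m'=0$ and $X \in \fg$, then the Leibniz rule gives $x^{i+1} Xm'=0$. Hence each element of the subrepresentation $W$ generated by $m$ is killed by a power of $x$. Choose a permutation $\sigma$ so that $x$ and $\sigma m$ are supported on disjoint infinite sets $S$ and $S'$. Choose $j$ with $x^j \sigma m=0$, and let $E$ be the subrepresentation generated by $x^j$. Applying $\fg(S)$ and $\fg(S')$ gives $E(S) \cdot W(S')=0$. Thus $E(V) \otimes W(V') \to M(V \oplus V')$ vanishes for all spaces $V$ and $V'$. Taking $V'=V$ and applying the sum map $V \oplus V \to V$ gives $EW=0$.
\end{proof}

\subsection{The generic category}

Let $R$ be a domain. Let $\fn$ be its ordinary nilradical and put $\ol{R}=R/\fn$. Note that $\fn$ is stable under $\GL$, but usually not under $\fg$. Call an element of $R$ {\bf regular} if it is even and not nilpotent. Call a module {\bf torsion} if each finitely generated submodule is killed by a non-zero ideal.

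\begin{proposition} \label{prop:frac}
We have the following:
\begin{enumerate}
\item Regular elements are not zero divisors, and $\ol{R}$ is an ordinary integral domain.
\item Every non-zero ideal of $R$ contains a regular element.
\item Let $K$ be the localization of $R$ at the regular elements. Then $K$ is a local ring with residue field $\kappa=\Frac(\ol{R})$, and its only $\fg$-stable ideals are $0$ and $K$.
\item An $R$-module $M$ is torsion if and only if $K \otimes_R M=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Lemma~\ref{lem:ann} gives the first claim in (a), and the second follows. Lemma~\ref{lem:nil} gives (b), since a domain has no non-zero nilpotent ideal. Part (c) follows from (a) and (b), and part (d) from (b) and Lemma~\ref{lem:ann}.
\end{proof}

Let $\cC$ be the category of $K$-modules with a compatible $\fg$-action that have the form $K \otimes_R M$ for an $R$-module $M$. A $\fg$-stable $K$-submodule of $K \otimes_R M$ is the localization of its preimage in $M$, so it again belongs to $\cC$. Applying this to graphs of morphisms identifies $\cC$ with the Serre quotient of $\Mod_R$ by the torsion modules. Thus $\cC$ is the generic category. It has the tensor product $\otimes_K$.

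For $S \subset \bN$, we let $K(S) \subset K$ be the localization of $R(S)$ at its regular elements. We let $\kappa_n$ be the residue field of $K([n])$.

\section{Generic freeness} \label{s:free}

\subsection{Statement of results}

From now until the end of \S\ref{s:simple}, $R$ is a finitely generated domain. Let $M$ be a finitely generated $R$-module. A pair $(n,h)$, with $h \in R([n])$ regular, is {\bf adapted} to $M$ if there is a $\fg_{>n}$-equivariant isomorphism of $R[1/h]$-modules
\begin{equation} \label{eq:adapted}
M[1/h] \cong R[1/h] \otimes W
\end{equation}
for some finite length polynomial representation $W$ of $\fg_{>n}$. This property persists if we increase $n$ or replace $h$ by a regular multiple.

\begin{proposition} \label{prop:free}
Every finitely generated $R$-module has an adapted pair.
\end{proposition}

\begin{proposition} \label{prop:shift}
There are $n \ge 0$, a regular element $h \in R([n])$, and a $\fg_{>n}$-equivariant isomorphism $R[1/h] \cong R([n])[1/h] \otimes \Sym(Q)$, where $Q$ is a finite length polynomial representation of $\fg_{>n}$ concentrated in positive degrees.
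\end{proposition}

We deduce these from results about the ordinary group $\GL$.

\begin{theorem}[Snowden] \label{thm:snowden}
Let $B$ be a finitely generated $\GL$-algebra that is an ordinary integral domain, and let $N$ be a finitely generated $B$-module.
\begin{enumerate}
\item There are $n \ge 0$, a non-zero $h \in B([n])$, and a finite length polynomial representation $W$ of $\GL_{>n}$ such that $N[1/h] \cong B[1/h] \otimes W$ as $\GL_{>n}$-equivariant modules.
\item The semilinear representation $\Frac(B) \otimes_B N$ of $\GL$ has finite length.
\end{enumerate}
\end{theorem}

Part (a) is the shift theorem of \cite{Sn2}, in the form stated in \cite[\S 2]{CDS}. Part (b) is proved in \cite{Sn2} for rational fields. The general case follows by restricting to $\GL_{>n}$, under which $\Frac(B)$ is rational over its invariants for $n \gg 0$ \cite[Theorem~5.1]{BDES}.

\subsection{Proofs}

Given $(n,h)$, we write $R'=R[1/h]$ and $M'=M[1/h]$. We grade these by the degree in the indices $>n$. This grading is non-negative, and $R'_0=R([n])[1/h]$.

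\begin{proof}[Proof of Proposition~\ref{prop:free}]
Apply Theorem~\ref{thm:snowden}(a) to the even and odd parts of $M/\fn M$. Lift the resulting element to a regular $h \in R([n])$, and lift the resulting representation $W_1$ of $\GL_{>n}$ equivariantly to $M'$. We obtain a map $\pi \colon R' \otimes W_1 \to M'$ that is an isomorphism modulo $\fn$.

The cokernel $N$ of $\pi$ satisfies $N=\fn N$. For $m \ge n$, comparing weights gives $N([m])=\fn([m]) \cdot N([m])$. The ideal $\fn([m])$ is nilpotent, since $R([m])$ is an ordinary finitely generated superalgebra. So $\pi$ is surjective.

Let $\{w_i\}$ be a homogeneous basis of $W_1$. Let $I \subset K$ be the ideal generated by the coefficients of all homogeneous relations $\sum a_i w_i=0$ in $K \otimes_R M$. Since $\pi$ is an isomorphism modulo $\fn$, we have $I \subset \fn K$. Given $X \in \fg$, write $Xw_i=\sum_j c_{ij} w_j$. Applying $X$ to a relation gives a new one, with coefficients $X(a_j)+\sum_i \pm a_i c_{ij}$. Thus $I$ is $\fg$-stable, and so $I=0$ by Proposition~\ref{prop:frac}(c). It follows that $\pi$ is an isomorphism.

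It remains to make the isomorphism $\fg_{>n}$-equivariant. Consider the fiber of $M'$ along $R' \to R'_0 \to \kappa_n$. It is a finite length polynomial representation of $\fg_{>n}$ over $\kappa_n$. Since the $T_\lambda$ remain simple over $\kappa_n$, it has the form $\kappa_n \otimes W$. After replacing $h$ by a multiple, we can lift $W$ to $M'$ equivariantly, by semisimplicity. Modulo $R'_+$, the induced map $R' \otimes W \to M' \cong R' \otimes W_1$ is given by finitely many matrices over $R'_0$, one for each $\GL_{>n}$-isotypic piece. These are invertible over $\kappa_n$, and so over $R'_0$ once we enlarge $h$ again. The map is then an isomorphism, by the graded Nakayama lemma and the freeness of its target.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:shift}]
Choose $(n,h)$ adapted to the module of K\"ahler differentials $\Omega_R$. Let $Q$ be the positive degree part of the corresponding $W$. The quotient of $\Omega_{R'}$ by the submodule generated in degree~0 is $\Omega_{R'/R'_0}$, so $\Omega_{R'/R'_0} \cong R' \otimes Q$. Reducing modulo $R'_+$ gives $R'_+/(R'_+)^2 \cong R'_0 \otimes Q$. Lift $Q$ equivariantly to $R'_+$. Then $R'_0 \otimes \Sym(Q) \to R'$ is surjective, and the differentials of a basis of $Q$ form a basis of $\Omega_{R'/R'_0}$. Hence the partial derivatives descend to $R'$, and the kernel is stable under all of them. In characteristic~0, a non-zero ideal with this property meets $R'_0$ non-trivially. The kernel does not, so it vanishes.
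\end{proof}

\begin{corollary} \label{cor:length}
Every finitely generated object of $\cC$ is free over $K$ and has finite length.
\end{corollary}

\begin{proof}
Freeness follows from Proposition~\ref{prop:free}. Every object of $\cC$ is therefore a filtered union of free $K$-modules, and so is flat. Thus $\kappa \otimes_K -$ is exact on $\cC$ and kills no non-zero object. It takes $K \otimes_R M$ to $\kappa \otimes_{\ol{R}} M/\fn M$, which has finite length by Theorem~\ref{thm:snowden}(b).
\end{proof}

\section{The supergroup of a domain} \label{s:group}

\subsection{Objects of finite rank}

Let $\cT \subset \cC$ be the category of objects that are finitely generated as ordinary $K$-modules. It is closed under subquotients and tensor products. Put $\bk=K^\fg$. By Proposition~\ref{prop:frac}(c), every non-zero homogeneous invariant is a unit. So $\bk$ is a purely even field, and it is the endomorphism ring of the unit object.

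Let $\tau=K \otimes_R M$ belong to $\cT$, with $M$ finitely generated, and let $(m,h)$ be adapted to $M$. The representation $W$ is then finite dimensional, hence trivial. Thus $M[1/h]$ has a basis $b$ contained in $M([m])[1/h]$. Comparing weights shows that $b$ is a basis of $M(S)[1/h]$ over $R(S)[1/h]$ for all $S \supset [m]$. Any permutation $\sigma$ gives a further basis $\sigma b$, supported on $\sigma[m]$.

Given $n$, we use a superscript $\flat$ for objects built from the indices $>n$. Thus $R^\flat=R(\bN \setminus [n])$, $K^\flat=K(\bN \setminus [n])$, and $\tau^\flat=K^\flat \otimes_{R^\flat} M(\bN \setminus [n])$. With their $\fg_{>n}$-actions, these are copies of $R$, $K$, and $\tau$. If $\sigma[m]$ is disjoint from $[n]$, then $\sigma b$ is a basis of both $\tau^\flat$ and $\tau$. Hence
\begin{equation} \label{eq:flat}
K \otimes_{K^\flat} \tau^\flat=\tau.
\end{equation}

\begin{proposition} \label{prop:rigid}
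The tensor category $\cT$ is rigid.
\end{proposition}

\begin{proof}
We must show that the $K$-linear dual of $\tau$ belongs to $\cC$. Take $n=m$, and put $C=K^\flat \otimes_{R^\flat} R[1/h] \subset K$. Both $h$ and $\sigma h$ are invertible in $C$, so the above bases give an equivariant isomorphism $C \otimes_{K^\flat} \tau^\flat \cong C \otimes W$. Dualizing embeds $(\tau^\flat)^*$ into $C \otimes W^*$. Since $R[1/h]$ is a polynomial representation of $\fg_{>n}$, the target lies in the generic category of $R^\flat$. So does its submodule $(\tau^\flat)^*$.
\end{proof}

\subsection{A uniform trivialization}

In the previous subsection, $m$ depended on $\tau$. We now remove this dependence. Fix $n$ as in Proposition~\ref{prop:shift}; any larger integer would also do.

Suppose $[n] \subset S \subset S'$. Then $K(S')$ is a localization of a polynomial superalgebra over $K(S)$, whose variables are the vectors in a weight basis of $Q(S')$ that involve $S' \setminus S$. Given finitely many fractions in $K(S')$, we can set the odd variables to~0 and the even ones to complex numbers so that all denominators remain regular. We call this {\bf specializing} $S' \setminus S$. It is a homomorphism that fixes $K(S)$. It carries fractions over $R(S'')$ into $K(S'' \cap S)$, for any $[n] \subset S'' \subset S'$.

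\begin{proposition} \label{prop:triv}
We have the following:
\begin{enumerate}
\item The $\fg_{>n}$-invariants of $K$ are $K([n])$.
\item Every $\tau \in \cT$ has a $K$-basis of $\fg_{>n}$-invariant elements.
\end{enumerate}
\end{proposition}

\begin{proof}
Given $m>n$, put $S_1=[m] \setminus [n]$. Let $S_2$ and $S_3$ be copies of $S_1$ that are disjoint from each other and from $[m]$.

(a) Let $x \in K([m])$ be invariant. It is fixed by $\GL_{>n}$, which is a union of connected groups, so it also lies in $K([n] \cup S_2)$. Specializing $S_2$ shows that $x \in K([n])$.

(b) Take $m$ large enough that $\tau$ has a basis supported on $[m]$, as above. Permuting it gives bases $b_i$ supported on $[n] \cup S_i$, for $i=1,2,3$. Write $b_i=a_{ij} b_j$, where $a_{ij}$ is an invertible matrix over $K([n] \cup S_i \cup S_j)$. We have $a_{13}=a_{12}a_{23}$. Specialize $S_3$ in these matrices and their inverses. We obtain $c_1=a_{12}c_2$, where $c_i$ is invertible over $K([n] \cup S_i)$. Therefore
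\begin{displaymath}
c_1^{-1} b_1=c_2^{-1} b_2.
\end{displaymath}
This basis is killed by $\fg(\bN \setminus ([n] \cup S_i))$ for both $i=1$ and $i=2$. These two subalgebras generate $\fg_{>n}$.
\end{proof}

Put $\ell=\kappa_n$. This is a finitely generated field. It contains $\bk$ by (a), so $\bk$ is finitely generated too. By the proposition, $\tau^{\fg_{>n}}$ is a free $K([n])$-module whose extension to $K$ is $\tau$. It follows that
\begin{displaymath}
\omega(\tau)=\ell \otimes_{K([n])} \tau^{\fg_{>n}}
\end{displaymath}
is an exact $\bk$-linear tensor functor from $\cT$ to super vector spaces over $\ell$. By Tannakian duality \cite{De1,De2}, it induces an equivalence $\cT_\ell \cong \Rep(G)$, where $G$ is the affine supergroup scheme of tensor automorphisms of $\omega$.

\subsection{Finiteness of the supergroup} \label{ss:finite-type}

\begin{theorem} \label{thm:group}
The supergroup $G$ is of finite type over $\ell$.
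\end{theorem}

\begin{proof}
We identify $\cT$ with its copy over $K^\flat$. Elements of $\bk$ are fixed by permutations, so this identification is $\bk$-linear. Let $\cO$ be the algebra in the ind-completion of $\cT_\ell$ that corresponds to the coordinate ring of $G$. As a $K^\flat \otimes_\bk \ell$-algebra, $\cO$ represents the tensor isomorphisms between $\tau \mapsto \tau^\flat$ and $\omega$. Its spectrum is a $G$-torsor.

Put $L=\ell \otimes_{K([n])} K$, a quotient of $K$ with residue field $\kappa$. By \eqref{eq:flat}, we have natural isomorphisms
\begin{displaymath}
L \otimes_{K^\flat} \tau^\flat \cong L \otimes_\ell \omega(\tau).
\end{displaymath}
They are $\fg_{>n}$-equivariant and compatible with tensor products, so they define an equivariant algebra map $\cO \to L$. Its kernel corresponds to a proper $G$-stable ideal in the coordinate ring of $G$, and so it vanishes. We thus regard $\cO$ as a subring of $L$.

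Let $b$ be an invariant basis of $\tau$, and let $\sigma$ exchange $[n]$ with $[2n] \setminus [n]$. Since $b$ is fixed by $\GL_{>n}$, we may take it to be supported away from $[2n] \setminus [n]$. Then $\sigma b$ is a basis of $\tau^\flat$. The transition matrix between $b$ and $\sigma b$ is $\fg_{>2n}$-invariant, so its entries lie in $K([2n])$. As $\tau$ varies, the images of these entries generate $\cO$ over $K^\flat \otimes_\bk \ell$.

Suppose $G$ is not of finite type. Choose $\tau_1,\tau_2,\ldots$ in $\cT$ so that the images $G_i$ of $G$ in the general linear supergroup of $\omega(\tau_1 \oplus \cdots \oplus \tau_i)$ are strictly increasing quotients of $G$. Let $\cO_1 \subset \cO_2 \subset \cdots$ be the corresponding subalgebras of $\cO$. For $i<j$, the map $\Spec \cO_j \to \Spec \cO_i$ is a torsor under $N_{ij}=\ker(G_j \to G_i)$, which is non-trivial. (See \cite{Ma} for quotients of affine supergroups and the structure of their coordinate rings.)

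The reduced rings of the $\cO_i$ embed in $\kappa$. Their fraction fields lie between $\kappa^\flat$ and the compositum $\kappa^\flat \kappa_{2n}$. This compositum is finitely generated over $\kappa^\flat$, so the fields stabilize. Fix $i$ beyond this point, and let $F$ be an algebraic closure of the stable field. For $j>i$, the generic point $\cO_i \to F$ has only one extension to $\cO_j$. Hence $N_{ij}(F)$ is trivial, and so $N_{ij}$ is purely odd. Its odd dimension is at least $j-i$.

It follows that $F \otimes_{\cO_i} \cO_j$ is an exterior algebra on at least $j-i$ odd generators. This algebra is generated by images of homogeneous elements of $K([2n])$. So there are $j-i$ odd elements of $K([2n])$ with non-zero product. This is impossible for $j \gg 0$, since the nilradical of $K([2n])$ is nilpotent.
\end{proof}

\begin{example}
Let $B=\Sym(P)$, with $P$ of finite length and concentrated in positive degrees. For $R=B$, we can take $n=0$. Then $\bk=\ell=\bC$, and $G$ is trivial. Now let a finite group $H$ act faithfully on $P$, commuting with $\fg$, and take $R=B^H$. The fraction ring $K_B$ of $B$ is $K \otimes_R B$, and it is a Galois extension of $K$ with group $H$. By the previous case, $K_B \otimes_K \tau$ has an invariant basis for every $\tau \in \cT$. Galois descent gives $\cT \cong \Rep(H)$.
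\end{example}

\section{The simple objects} \label{s:simple}

\subsection{Derivatives}

Let $M$ be an $R$-module. For spaces $V$ and $Y$, put
\begin{displaymath}
M^\sharp(V,Y)=R(V) \otimes_{R(V \oplus Y)} M(V \oplus Y),
\end{displaymath}
where $R(V \oplus Y) \to R(V)$ is induced by the projection. This is a polynomial functor of $Y$. Decomposing it by degree, we can write
\begin{displaymath}
M^\sharp(V,Y)=\bigoplus_{k \ge 0} (\Delta^k M)(V) \otimes_{E_k} Y^{\otimes k},
\end{displaymath}
where $\Delta^k M$ is an $R$-module with a right action of $E_k$. We call it the $k$th {\bf derivative} of $M$. We have $\Delta^0 M=M$ and
\begin{equation} \label{eq:leibniz}
(M \otimes W)^\sharp(V,Y)=M^\sharp(V,Y) \otimes W(V \oplus Y)
\end{equation}
for a polynomial representation $W$. In particular, $\Delta^k(R \otimes W)=R \otimes D^k W$, where $D^kW$ is defined by $W(V \oplus Y)=\bigoplus_k D^kW(V) \otimes_{E_k} Y^{\otimes k}$.

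The functor $\Delta^k$ commutes with colimits and preserves finite generation. An ideal that kills $M$ also kills $\Delta^k M$. The same definition applies to $\fg_{>n}$-equivariant $R[1/h]$-modules, where $h \in R([n])$, and it is compatible with restriction and localization. Thus \eqref{eq:adapted} yields
\begin{equation} \label{eq:delta-local}
(\Delta^k M)[1/h] \cong R[1/h] \otimes D^k W.
\end{equation}

\begin{lemma}
The functor $\Delta^k$ induces an exact functor on $\cC$.
\end{lemma}

\begin{proof}
Since $\Delta^k$ preserves torsion modules, it suffices to show that $K \otimes_R \Delta^k(-)$ is exact on $\Mod_R$. By taking filtered colimits, we need only treat a sequence $0 \to M_1 \to M_2 \to M_3 \to 0$ with $M_2$ finitely generated. Let $(n,h)$ be adapted to $M_3$. After inverting $h$, the sequence splits $\fg_{>n}$-equivariantly. It therefore remains exact under $\Delta^k$.
\end{proof}

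Define the {\bf degree} of a non-zero finite length object $X$ of $\cC$ to be the largest $k$ with $\Delta^k X \ne 0$. By \eqref{eq:delta-local}, this is the degree of $W$. The objects of degree $\le k$, together with~0, form a Serre subcategory $\cC_{\le k}$. We have $\cC_{\le 0}=\cT$, and we put $\cC_{\le -1}=0$.

Let $\cT_k$ be the category of right $E_k$-modules in $\cT$. By \eqref{eq:delta-local} and \eqref{eq:leibniz}, we have exact functors
\begin{displaymath}
\Delta^k \colon \cC_{\le k} \to \cT_k, \qquad
F \colon \cT_k \to \cC_{\le k}, \quad F(\tau)=\tau \otimes_{E_k} \bV^{\otimes k}.
\end{displaymath}
The diagonal $V \to V \oplus V$ induces a map $M(V) \to M^\sharp(V,V)$. This map is $R(V)$-linear, because the composite $R(V) \to R(V \oplus V) \to R(V)$ is the identity. Its $k$th component gives a natural map
\begin{displaymath}
\delta_X \colon X \to F(\Delta^k X), \qquad X \in \cC_{\le k}.
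\end{displaymath}

\subsection{The layers of the generic category}

\begin{theorem} \label{thm:layers}
The functors $\Delta^k$ and $F$ induce quasi-inverse equivalences between $\cC_{\le k}/\cC_{\le k-1}$ and $\cT_k$. Moreover, $F(\tau)$ has no non-zero subobject of degree $<k$.
\end{theorem}

\begin{proof}
Let $\tau \in \cT_k$. Then $\Delta^j \tau=0$ for $j>0$. By \eqref{eq:leibniz}, the part of $F(\tau)^\sharp$ of degree $k$ in $Y$ is $\tau \otimes_{E_k} Y^{\otimes k}$. Thus $\Delta^k F(\tau) \cong \tau$ naturally, and under this identification $\delta_{F(\tau)}$ is the identity. If $X \subset F(\tau)$ has degree $<k$, then naturality of $\delta$ shows that the inclusion factors through $F(\Delta^k X)=0$. This proves the last statement.

Now let $X=K \otimes_R M$ belong to $\cC_{\le k}$, and let $(n,h)$ be adapted to $M$. Let $W_k$ be the degree $k$ part of $W$, regarded as a functor. By \eqref{eq:delta-local}, the map $\delta_X$ comes from a $\fg_{>n}$-equivariant map
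\begin{displaymath}
\delta \colon R[1/h] \otimes W \to R[1/h] \otimes W_k(U \oplus V),
\end{displaymath}
where $U=\bV([n])$ and $V=\bV(\bN \setminus [n])$. Let $p$ be the projection from the target to $R[1/h] \otimes W_k(V)$. The composite $p\delta$ is induced by $(u,v) \mapsto (u,v,v)$. Since this is the identity on $U$, we can compute it using \eqref{eq:adapted}, and we find that $p\delta$ is induced by the projection $W \to W_k$. Both $p$ and $p\delta$ are thus split surjections whose kernels are free on representations of degree $<k$. So $\Delta^k$ turns both into isomorphisms, and hence $\Delta^k(\delta_X)$ is an isomorphism. By exactness, the kernel and cokernel of $\delta_X$ lie in $\cC_{\le k-1}$. This proves the first statement.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main1}]
Part (a) is Corollary~\ref{cor:length}, and part (b) was proved in \S\ref{s:group}.

Let $\tau$ be a simple object of $\cT_k$. By Theorem~\ref{thm:layers}, $F(\tau)$ has exactly one constituent of degree $k$, and that constituent is its socle $L(\tau)$. We have $\Delta^k L(\tau)=\tau$. Conversely, if $L$ is simple of degree $k$, then $\Delta^k L$ is simple and $\delta_L$ is non-zero, so $L=L(\Delta^k L)$. Thus $\tau \mapsto L(\tau)$ is a bijection onto the simple objects of degree $k$.

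It remains to list the simple objects of $\cT_k$. Write $E_k=\prod_\lambda E_\lambda$, with $E_\lambda$ a simple superalgebra, and let $S_\lambda$ be its simple right module. A simple object $\tau$ of $\cT_k$ is a module over a single $E_\lambda$. If $\rho \subset \tau$ is a simple object of $\cT$, then $\tau$ is a quotient of $\rho \otimes E_\lambda$. Hence $\tau$ is a sum of copies of $\rho$ and $\Pi\rho$ in $\cT$. Let $D$ be the division superalgebra of all endomorphisms of $\rho$. The $E_\lambda$-modules that are sums of copies of $\rho$ and $\Pi\rho$ form the category of right modules over $D \otimes_\bC E_\lambda$. As $E_\lambda$ is a central simple superalgebra, this ring is simple artinian. It therefore has one simple module up to parity shift.

We conclude that, up to parity shift, the simple objects of $\cT_k$ correspond to the pairs $(\lambda,\rho)$ with $|\lambda|=k$, and that $S_\lambda \otimes \rho$ is a sum of copies of the corresponding one. Since $F(S_\lambda \otimes \rho)=T_\lambda \otimes \rho$, parts (c) and (d) follow.
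\end{proof}

\section{Associated primes and injectives} \label{s:gabriel}

Let $A$ be a finitely generated algebra. For a finitely generated module $N$, let $\supp(N)$ be the zero locus of $\ann(N)$ in the spectrum of the reduced ring of $A$. This is a $\GL$-stable closed set. By Draisma's theorem \cite{Dr}, such sets satisfy the descending chain condition.

We do not know that a prime $\fp$ is finitely generated, so we do not know that it is nilpotent modulo an ideal with the same zero locus. The next lemma is a substitute.

\begin{lemma} \label{lem:genfg}
Let $\fp$ be a prime of $A$. There are an even element $h \in A$ that is regular in $A/\fp$, and a finitely generated ideal $J \subset \fp$, such that $J[1/h]=\fp[1/h]$.
\end{lemma}

\begin{proof}
Apply Proposition~\ref{prop:shift} to $R=A/\fp$, and lift $h$ to an even element of $A([n])$. Put $A'=A[1/h]$ and $R'=R[1/h]$. Lift $Q$ to $A'$, which gives maps
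\begin{displaymath}
C=A'_0 \otimes \Sym(Q) \to A' \to R'=R'_0 \otimes \Sym(Q).
\end{displaymath}
Let $P$ be a finite length representation of $\fg_{>n}$ that generates $A'$ over $A'_0$. Choose an equivariant lift $s \colon P \to C$ of $P \to R'$. Let $J' \subset \fp[1/h]$ be generated by the elements $x-s(x)$ for $x \in P$, together with the kernel of $A'_0 \to R'_0$. That kernel is finitely generated, because $A'_0$ is an ordinary noetherian ring. The map $C \to A'/J'$ is surjective and factors through $R'$, so $J'=\fp[1/h]$. Now clear denominators in the generators of $J'$, and let $J$ be the ideal of $A$ they generate.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
(a) Let $M \ne 0$. Choose a non-zero finitely generated submodule $N$ with minimal support. All non-zero finitely generated submodules of $N$ then have the same support. Let $\fp$ be the largest $\fg$-stable ideal contained in the ordinary radical of $\ann(N)$. Its zero locus is $\supp(N)$. By Lemma~\ref{lem:nil}, every finitely generated ideal in $\fp$ has a power that kills $N$.

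We claim that $\fp$ is prime. Suppose $\fb\fc \subset \fp$, with $\fb$ and $\fc$ finitely generated, and choose $m$ with $\fb^m \fc^m N=0$. If $\fc^m N=0$, then $\fc \subset \fp$. Otherwise, $\fb^m$ kills the module $\fc^m N$, which has the same support as $N$, and so $\fb \subset \fp$.

Take $J$ and $h$ as in Lemma~\ref{lem:genfg}, and choose $m$ with $J^m N=0$. Every element of $\fp^m N$ is killed by a power of $h$. By Lemma~\ref{lem:ann}, $h$ vanishes on the support of each finitely generated submodule of $\fp^m N$. But $h$ does not vanish on $\supp(N)$. Minimality gives $\fp^m N=0$.

We may now replace $N$ by a non-zero finitely generated submodule that is killed by $\fp$. It is torsion-free over $A/\fp$, since a torsion submodule would have smaller support by Proposition~\ref{prop:frac}(b). Its generic image has finite length, and so has a simple subobject $L$. Any non-zero finitely generated submodule of $L \cap N$ is critical.

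(b) By (a), every module has a continuous transfinite filtration whose layers are critical. Let $\cS$ be a proper localizing subcategory of $\Mod_A$. It suffices to show that $\Mod_A/\cS$ has a simple object (see \cite{Gab} for the Gabriel filtration). Some critical module lies outside $\cS$. Choose one, $N$, with minimal support. If $N' \subset N$ is non-zero, then $N/N'$ is torsion, and so has smaller support. All its critical subquotients therefore lie in $\cS$, and hence $N/N' \in \cS$. Thus $N$ is simple in $\Mod_A/\cS$.

(c) A critical module of type $(\fp,L)$ embeds in $L$. Any two non-zero $A$-submodules of $L$ have non-zero intersection, as both localize to $L$. So the injective envelope of a critical module is indecomposable, and it depends only on the type. Conversely, suppose two critical modules have isomorphic envelopes. They then have isomorphic non-zero submodules, and such a submodule determines both $\fp$ and $L$. Every type occurs, as one sees by taking a submodule of $L$ that is finitely generated and polynomial.

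By (a), every indecomposable injective is the envelope of a critical module. Theorem~\ref{main1} now gives the bijection. Finally, in any injective, a maximal direct sum of critical submodules is essential, again by (a). The direct sum of their envelopes is then essential as well.
\end{proof}

\section{Local cohomology} \label{s:loc}

\subsection{A vanishing criterion}

Let $A=\Sym(P)$, with $P$ of finite length and concentrated in positive degrees. Let $\Gamma_\fm(M)$ be the union of the submodules of $M$ killed by powers of $\fm$, and let $\rH^j_\fm$ be its derived functors on $\Mod_A$. For a simple representation $E$, we have
\begin{equation} \label{eq:colim}
\Hom_\fg(E,\rH^j_\fm(M))=\varinjlim_i \Ext^j_A(E \otimes A/\fm^i,M).
\end{equation}
For $i,j \ge 1$, the $j$th term in a minimal resolution of $E \otimes A/\fm^i$ is generated in positive degrees. Hence $\rH^j_\fm(\bC)=0$ for $j>0$.

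\begin{lemma} \label{lem:fresh}
Let $M$ be an $A$-module, let $U$ be a finite dimensional space, and let $p \in P(U)$ be even. Suppose there are even $A(V)$-linear maps $\epsilon \colon M(U \oplus V) \to M(V)$, natural in $V$, such that $\epsilon(pm)=m$ for $m \in M(V)$. Then $\rH^j_\fm(M)=0$ for all $j$.
\end{lemma}

\begin{proof}
By \eqref{eq:colim}, it suffices to show that $\Ext^j_A(E,M)=0$ for each simple $E$, regarded as a module killed by $\fm$. These groups are computed by the Koszul complex, whose $j$th term consists of the natural transformations $\phi \colon \bigwedge^j P \otimes E \to M$. Define
\begin{displaymath}
(s\phi)_V(\xi \otimes e)=\epsilon\big(\phi_{U \oplus V}((p \wedge \xi) \otimes e)\big).
\end{displaymath}
Let $d$ be the Koszul differential, and expand $(d\phi)((p \wedge \xi) \otimes e)$. The term that removes $p$ is $p\,\phi(\xi \otimes e)$, which $\epsilon$ sends to $\phi(\xi \otimes e)$. Since $\epsilon$ is $A(V)$-linear, it sends the other terms to $-(ds\phi)(\xi \otimes e)$. Thus $sd+ds=1$, and the complex is exact.
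\end{proof}

\subsection{Isomeric matrices}

Let $\fg=\fq \times \fq$. Let $V$ and $W$ be the two standard representations, with isomeric structures $\alpha$, and let $\zeta^2=-1$. Recall from \cite{NSS3} that $A=\Sym(\bU)$, where $\bU$ is the $\zeta$-eigenspace of $\alpha \otimes \alpha$ on $V \otimes W$. It is the sum of the simple representations $2^{-\delta(\lambda)}(T_\lambda \otimes T_\lambda)$ over strict partitions $\lambda$, and $I_1$ is the sum of those for which $\lambda$ has at least two parts.

\begin{proof}[Proof of Theorem~\ref{main3}(a)]
Put
\begin{displaymath}
B=\bigoplus_{n \ge 0} \Sym^n(V) \otimes \Sym^n(W) \subset \Sym(V \oplus W).
\end{displaymath}
Let $\partial_V$ and $\partial_W$ be the odd derivations of $\Sym(V \oplus W)$ that extend $\alpha$ on $V$ and on $W$, respectively, and vanish on the other summand. They supercommute with $\fg$ and with each other, and each squares to $n$ on $B_n$. Put $\partial=\partial_V+\zeta \partial_W$. On $B_n$, we have $\partial^2=0$ and $\partial\partial_V+\partial_V\partial=2n$. So $\partial$ is exact on $B_n$ for $n \ge 1$.

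Let $R$ be the kernel of $\partial$ on $B$. On $B_1$, we have $\partial_V\partial=1+\zeta\,\alpha \otimes \alpha$, and so $R_1=\bU$. This gives a map $A \to R$, and $\partial$ is $A$-linear. For $n \ge 1$, the representation $B_n=T_{(n)} \otimes T_{(n)}$ has length two, so $R_n$ is simple. The image of $A_n$ in it is non-zero, because $\bU$ contains a non-nilpotent even element. Hence $R=A/I_1$. We obtain exact sequences
\begin{equation} \label{eq:periodic}
0 \to R \to B \xrightarrow{\ \partial\ } \Pi(\fm R) \to 0, \qquad
0 \to \fm R \to R \to \bC \to 0.
\end{equation}

Lemma~\ref{lem:fresh} applies to $B$. Indeed, take $U=(U_1,U_2)=(\bC^{1|1},\bC^{1|1})$, and let $p \in \bU(U)$ be even and non-zero. Choose an even functional on $\Sym(U_1 \oplus U_2)$ that is supported in bidegree $(1,1)$ and sends $p$ to~1. Its tensor product with the identity of $\Sym(V \oplus W)$ restricts to the required map $\epsilon$.

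Thus $B$ has no local cohomology. The first sequence in \eqref{eq:periodic} gives $\rH^0_\fm(R)=0$ and $\rH^{j+1}_\fm(R) \cong \Pi \rH^j_\fm(\fm R)$ for $j \ge 0$. In particular, $\rH^1_\fm(R)=0$. The second sequence gives $\rH^1_\fm(\fm R)=\bC$ and $\rH^j_\fm(\fm R)=\rH^j_\fm(R)$ for $j \ge 2$. We conclude that $\rH^j_\fm(R)=\Pi^{j-1}\bC$ for all $j \ge 2$.
\end{proof}

\begin{remark} \label{rmk:odd}
Localizing \eqref{eq:periodic} gives an extension of $\Pi K$ by $K$ in $\cT$. A splitting would give an odd invariant in the fraction ring of $\Sym(V \oplus W)$, and there is none. Such an extension always splits for a purely even group. So the supergroup of $A/I_1$ has a non-trivial odd part.
\end{remark}

\subsection{Ordinary matrices}

Now let $A=\Sym(V \otimes W)=\bigoplus_\lambda \bS_\lambda V \otimes \bS_\lambda W$, regarded as a functor of two ordinary vector spaces. By \cite{CEP}, $A/I$ is the sum over the hooks $\lambda$.

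\begin{proof}[Proof of Theorem~\ref{main3}(b)]
Let $\Omega(V)=\Sym(V) \otimes \bigwedge(V)$, graded by total degree. It carries the de Rham differential $d_V$ and the Koszul differential $\iota_V$, whose anticommutator is $n$ in degree $n$. Put
\begin{displaymath}
B=\bigoplus_{n \ge 0} \Omega_n(V) \otimes \Omega_n(W), \qquad
\partial_+=d_V+\iota_W, \qquad \partial_-=\iota_V-d_W.
\end{displaymath}
The operators $\partial_\pm$ square to zero and anticommute on $B$. They kill the elements $vw+dv\,dw$, through which we let $A$ act. Let $B^{(a)} \subset B$ be the submodule on which the exterior degree in $V$ exceeds that in $W$ by $a$. Lemma~\ref{lem:fresh} applies to each $B^{(a)}$, with $\epsilon$ built as before from a functional supported on $a=0$. Form the complex of $A$-modules
\begin{displaymath}
C^j=\bigoplus_{a+b=j,\ a,b \ge 0} B^{(a-b)},
\end{displaymath}
in which $\partial_+$ raises $a$ and $\partial_-$ raises $b$. It computes the weight zero part of $\Ext_\Lambda(\bC,B)$, where $\Lambda$ is the exterior algebra on $\partial_\pm$.

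Let $n \ge 1$. For $0 \le k<n$, the hook $(n-k,1^k)$ occurs twice in $\Omega_n(V)$, in exterior degrees $k$ and $k+1$, and there are no other constituents. Its multiplicity space has a basis $u,du$ with $\iota u=0$ and $\iota du=nu$. Consider the tensor product of this space with the analogous one for $W$ and the hook $(n-l,1^l)$. We have
\begin{displaymath}
\partial_-\partial_+(u \otimes u')=n\,u \otimes u' \pm du \otimes du' \ne 0.
\end{displaymath}
So this four dimensional space is a free $\Lambda$-module, with socle in $B^{(k-l)}$. Free $\Lambda$-modules are injective. Thus, for $n \ge 1$, the complex $C$ has cohomology only in degree~0, and this cohomology is the sum of $\bS_\lambda V \otimes \bS_\lambda W$ over the hooks $\lambda$ of size $n$.

On the $\lambda$ summand, the map $A \to B$ is given by the coevaluation of $\bS_\lambda(\bC^{1|1})$. It is therefore non-zero exactly when $\lambda$ is a hook. Hence $\rH^0(C)=A/I$. The part of $C$ with $n=0$ has zero differential, and it shows that $\rH^j(C)$ is $\bC$ for even $j>0$ and zero for odd $j$.

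The complex $C$ is bounded below and its terms have no local cohomology, so $\mathrm{R}\Gamma_\fm(C)=0$. The triangle $A/I \to C \to \tau_{>0}C$ now gives $\rH^0_\fm(A/I)=\rH^1_\fm(A/I)=0$, and $\rH^{j+1}_\fm(A/I) \cong \rH^j(C)$ for $j \ge 1$. This completes the proof.
\end{proof}

\end{document}
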